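\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Homology 4--Spheres and Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homology sphere, four-manifold, fundamental group, finite simple group}

\begin{abstract}
The universal central extension of every finite simple group of sufficiently large rank, alternating groups included, is the fundamental group of a smooth integral homology 4--sphere. This would follow from Wilson's conjecture on balanced presentations; we prove it unconditionally. The same construction realizes Thompson's group $V$ and the Steinberg groups $\mathrm{St}_n(\ZZ)$ for large $n$.
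\end{abstract}

\maketitle

\section{Introduction}

The fundamental group $G$ of a homology sphere of dimension at least three is finitely presented and \emph{superperfect}: $H_1(G)=H_2(G)=0$. Kervaire \cite{ke} proved that every such group occurs in each dimension greater than four. In dimension four his construction applies to perfect groups with a \emph{balanced} presentation, one with as many generators as relators. Hausmann and Weinberger \cite{hw} then found superperfect groups that do not occur in dimension four. The problem of deciding which ones do has been open since.

Infinite families of homology 4--spheres were constructed by Plotnick \cite{pl}. Hillman \cite{hi} and Livingston \cite{li} found examples whose groups are infinite and have no balanced presentation. Adem and Hambleton \cite{ah} study the problem for finite groups, in the wider setting of rational homology spheres.

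The basic finite superperfect groups are the universal central extensions of the nonabelian simple groups. Wilson \cite{wi} conjectured that each has a presentation with two generators and two relators, which would make it the group of a smooth homology 4--sphere. Such presentations are known for $\SL_2(p)$ with $p$ prime \cite{cr} and for finitely many other groups, among them the covers of $\Alt(n)$ for $n\le 9$; see \cite{chrr,gkkl}. We know of no further simple groups whose covers have been realized smoothly. In the topological category, the surgery argument of \cite{ah} requires only a cohomological bound. That bound is verified in \cite{prof} for some more families, including infinitely many double covers of alternating groups, but the argument gives no smooth structure. We prove the following.

\begin{theorem}\label{main}
There is an integer $n_0$ such that the universal central extension of each of the following groups is the fundamental group of a smooth integral homology 4--sphere:
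\begin{enumerate}
\item[(a)] $\Alt(n)$, for $n\ge n_0$;
\item[(b)] any finite simple group of Lie type of rank at least $n_0$, over any finite field;
\item[(c)] $\SL_n(\ZZ)$, for $n\ge n_0$;
\item[(d)] Thompson's group $V$.
\end{enumerate}
\end{theorem}

By comparison, the short presentations of Guralnick, Kantor, Kassabov and Lubotzky \cite{gkkl} give manifolds for the groups in (a) and (b) whose Euler characteristics are bounded but greater than~$2$.

Since $\SL_n(2)$ is superperfect for $n\ge5$, it follows that every finite group embeds in a finite \emph{simple} group that is the group of a smooth homology 4--sphere. The extension in (c) is the Steinberg group $\mathrm{St}_n(\ZZ)$, which is infinite and has property~(T). The infinite simple group $V$ is acyclic \cite{sw}, so it occurs itself.

All four cases come from one result.

\begin{theorem}\label{general}
Fix $k,k'\ge1$. If $n$ is sufficiently large in terms of $k$ and $k'$, then for any words $\rho_1,\dots,\rho_{k'}$ in $e_1,\dots,e_k$ the group
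\[
G=\langle\, e_1,\dots,e_n \mid e_i^3\ \ (\text{all } i),\ \ (e_ie_j)^2\ \ (i<j,\ j>k),\ \ \rho_1,\dots,\rho_{k'}\,\rangle
\]
is perfect, and its universal central extension is the fundamental group of a smooth integral homology 4--sphere.
\end{theorem}

The proof assembles a manifold of Euler characteristic zero from blocks and then performs one surgery. The surgery curve represents a long product of relators. They are arranged so that at each step some element commutes with all the remaining factors but the first. That element must then commute with the first as well, and this forces the first factor to be trivial. The relations obtained supply the elements needed for later steps.

Two ingredients are taken from earlier work. Blocks of Euler characteristic zero, attached by connected sum and surgery, impose more relations than surgery alone; Kirk and Livingston \cite{kl} use $T^4$ in this way, and the 2--twist spun trefoil plays a similar role in \cite{li}. The use of a doubly transitive action to obtain all the relations $(e_ie_j)^2$ from one of them is from \cite[Section 3]{gkkl}.

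\section{Notation and preliminary results}

Manifolds are smooth, closed, connected and oriented. Groups act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}h^{-1}gh$. Surgery on a loop in a 4--manifold kills that loop in $\pi_1$ and adds $2$ to $\chi$.

\begin{lemma}\label{surgery}
Let $X$ be a 4--manifold with $\chi(X)=0$, and let $\Pi$ be the quotient of $\pi_1(X)$ by the normal closure of one element. If $\Pi$ is perfect, it is the fundamental group of a homology 4--sphere. If $\Pi$ is also a central extension of $G$, it is the universal one.
\end{lemma}

\begin{proof}
Surgery gives a manifold with group $\Pi$ and $\chi=2$. Since $H_1=0$, duality shows that $H_3=0$ and that $H_2$ is free of rank $\chi-2=0$. Thus $H_2(\Pi)=0$, and a superperfect central extension is universal \cite[\S5]{mi}.
\end{proof}

Carmichael \cite{ca} showed that $\Alt(\{a,b\}\sqcup I)$ has the presentation
\begin{equation}\label{carm}
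\langle\, e_i\ (i\in I)\mid e_i^3,\ (e_ie_j)^2\ (i\ne j)\,\rangle,\qquad e_i=(a\ b\ i).
\end{equation}

\begin{definition}
Let $\Lambda$ be a group with a chosen element $t$ of order $3$. Elements $p,p'$ with $p^3=p'^3=1$ are \emph{adjacent} if $(pp')^2=1$. A \emph{point} is an element adjacent to $t$, and a \emph{clique} is a set of pairwise adjacent points.
\end{definition}

For a finite clique $K$, (\ref{carm}) gives a homomorphism $\Alt(\{a,b,t\}\sqcup K)\to\Lambda$. We use it to regard even permutations as elements of $\Lambda$.

Let $N$ be the normalizer of $\langle t\rangle$. An element $g\in N$ has \emph{sign} $\pm1$ according as $t^g=t^{\pm1}$. The formula $p\cdot g=(p^g)^{\pm1}$, with the same sign, defines an action of $N$ on the points that preserves adjacency. The word ``fixes'' will refer to this action. For adjacent points $p,p'$ put
\[
s(p,p')=p\,p'^{-1}p=(a\ b)(p\ p').
\]

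\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The involution $s(p,p')$ lies in $N$ and has sign $-1$. It interchanges $p$ and $p'$ and fixes every point adjacent to both. For $g\in N$ we have $s(p,p')^g=s(p\cdot g,p'\cdot g)$.
\item[(b)] If $p,p'$ are points and $p\,p'^{-1}$ commutes with $t$, then $p=p'$.
\item[(c)] Let $p,z$ be adjacent points, let $g\in N$ fix $p$, and put $r=[s(p,z),g]$. Then
\[
r \text{ fixes } p\iff g\text{ fixes } z\iff r=1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions of (a) are read off in $\Alt(5)$ and $\Alt(6)$. The third is clear if $g$ has sign $1$. For sign $-1$ use $p^{-1}p'p^{-1}=s(p,p')^{-1}=s(p,p')$.

In (b) the hypothesis says $t^p=t^{p'}$. Since $tpt=p^{-1}$, we have $p=t^pt=t^{p'}t=p'$.

For (c), write $s=s(p,z)$. Then $p\cdot r=z\cdot g^{-1}sg$. This equals $p$ exactly when $z\cdot g^{-1}s=p$, that is, when $g$ fixes $z$. In that case $s^g=s$ by (a), so $r=1$.
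\end{proof}

\section{Algebraic and geometric building blocks}

For a prime $\ell\ge7$ let
\[
T(\ell)=\langle\, c,d\mid cdc=dcd,\ c^\ell\,\rangle .
\]
The element $f=cd$ satisfies $fcf^{-1}=d$. Its cube $\zeta$ is central, and $T(\ell)/\langle\zeta\rangle$ is the triangle group $\Delta(2,3,\ell)$.

\begin{definition}
Let $\ell_1,\dots,\ell_M\ge7$ be distinct primes. Let $T_i=T(\ell_i)$, with elements $c_i,d_i,f_i$ as above, and let $A=\Alt(5)$ have Carmichael generators $t,x,y$. The group $\Gamma$ is the quotient of $A*\langle u\rangle*T_1*\dots*T_M$ by the following relations:
\begin{itemize}
\item $A$ commutes with $u$ and with every $c_i$;
\item $c_i^u=c_i^{-1}$ for every $i$;
\item $T_i$ commutes with $t$ and with every $c_j$, $j\neq i$.
\end{itemize}
We put $F_j=f_{j+1}f_{j+2}\cdots f_M$, and keep the same notation in quotients of $\Gamma$.
\end{definition}

\begin{theorem}\label{block}
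There are a 4--manifold $X$ with $\chi(X)=0$ and a central element $\epsilon$ of $\pi_1(X)$, lying in the commutator subgroup, such that $\pi_1(X)/\langle\epsilon\rangle\cong\Gamma$.
\end{theorem}

\begin{proof}
Put $L=\ell_1\cdots\ell_M$. Let the binary icosahedral group $I^*$ act on the unit quaternions by left multiplication, and let the complex $L$th roots of unity act by right multiplication. The product acts freely because $L$ is prime to $120$. Right multiplication by the quaternion $\mathbf j$ commutes with the first action and inverts the second. It therefore induces an orientation preserving diffeomorphism of the quotient. The mapping torus $X_0$ has $\chi=0$ and
\[
\pi_1(X_0)=I^*\times\big(\langle c_1\rangle\times\dots\times\langle c_M\rangle\big)\rtimes\langle u\rangle,
\]
where $c_i$ has order $\ell_i$, and $u$ inverts each $c_i$ and centralizes $I^*$. Let $\tilde t\in I^*$ be the lift of $t$ of order $6$. Then $\epsilon=\tilde t^{\,3}$ generates the center of the perfect group $I^*$.

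Let $X_i$ be the result of surgery on the $\ell_i$--twist spun trefoil in $S^4$. Then $\chi(X_i)=0$, and by \cite{ze}
\[
\pi_1(X_i)=\langle\, a_i,b_i\mid a_ib_ia_i=b_ia_ib_i,\ [a_i^{\ell_i},b_i]\,\rangle .
\]
The sum $X_0\#X_1\#\cdots\#X_M$ has $\chi=-2M$. Perform $M$ surgeries setting each $a_i$ equal to $\tilde t c_1\cdots c_M$, and call the result $X$. Then $\chi(X)=0$.

Write $a_i=c_ih_i$ with $h_i=\tilde t\prod_{j\ne i}c_j$. By coprimality of orders,
\[
\langle a_i^{\ell_i}\rangle=\langle h_i\rangle=\langle\, \tilde t,\ c_j\ (j\ne i)\,\rangle .
\]
So the second relation of $\pi_1(X_i)$ says that $d_i=b_ih_i^{-1}$ commutes with $\tilde t$ and these $c_j$. The first then becomes $c_id_ic_i=d_ic_id_i$. Hence $\epsilon$ is central and the quotient by it is $\Gamma$.
\end{proof}

The next lemma lets one equation do the work of many commutation relations.

\begin{lemma}\label{fold}
In a quotient of $\Gamma$, suppose that $p$ and $p^{F_j}$ both commute with $c_{j+1},\dots,c_M$. Then $p$ commutes with $T_{j+1},\dots,T_M$.
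\end{lemma}

\begin{proof}
Put $i=j+1$, so that $F_j=f_iF_i$. Since $F_i$ commutes with $c_i$, so does $p^{f_i}$. Thus $p$ commutes with $f_ic_if_i^{-1}=d_i$, and hence with $T_i$. Now $p^{F_j}=p^{F_i}$, and we continue by induction.
\end{proof}

\section{Basic permutation actions}

The group $T(\ell)$ maps onto $\SL_2(\ell)$, with $c$ and $d$ going to elementary matrices. It therefore acts transitively on the $\ell^2-1$ nonzero vectors of $\FF_\ell^2$, of which $c$ fixes $\ell-1$. It acts doubly transitively on the projective line, where $c$ has one fixed point and one cycle of length $\ell$.

\begin{lemma}\label{rank}
The stabilizer in $T(\ell)$ of a point of the projective line is generated by at most $(\ell+17)/6$ elements. For $\ell=11$, three elements suffice.
\end{lemma}

\begin{proof}
Let $\nu_2,\nu_3\le2$ count the fixed points of the generators of $\Delta(2,3,\ell)$ of orders $2$ and $3$. The stabilizer in $\Delta(2,3,\ell)$ is a Fuchsian group with $\nu_2+\nu_3+1$ cone points. By the Riemann--Hurwitz formula its genus $g$ satisfies $2g=(\ell+1)/6-\nu_2/2-2\nu_3/3$. It is therefore generated by
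\[
2g+\nu_2+\nu_3=(\ell+1)/6+\nu_2/2+\nu_3/3\le(\ell+11)/6
\]
elements. For $\ell=11$ we have $\nu_2=\nu_3=0$, giving two. Lift these and add $\zeta$.
\end{proof}

The induction in the next section starts from an exceptional action of $T(7)$. It comes from the classical inclusion $\Delta(2,7,7)\subset\Delta(2,3,7)$; see \cite{si}.

\begin{lemma}\label{seven}
There are a transitive $T(7)$--set $\tilde Y$, elements $x,y\in\tilde Y$ fixed by $c$, and $\beta\in T(7)$ with the following properties.
\begin{enumerate}
\item[(a)] $y\beta=x$, and the stabilizer of $x$ is $\langle c,c^\beta\rangle$.
\item[(b)] The group $\langle\zeta\rangle$ has nine orbits, called \emph{fibers}. The fibers of $x$ and $y$ are distinct, and $c$ permutes the other seven cyclically.
\item[(c)] $T(7)$ is transitive on ordered pairs of elements of distinct fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $\PSL_2(8)$ of $\Delta(2,3,7)$ acts doubly transitively on nine points. Elements of orders $2,3,7$ have $1,0,2$ fixed points. Let $x_0,y_0$ be the points fixed by $c$, and let $D\subset\Delta(2,3,7)$ be the stabilizer of $x_0$. The Riemann--Hurwitz formula gives $D\cong\Delta(2,7,7)$, so $D$ is generated by two subgroups of order $7$ that are not conjugate in $D$.

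Each has the form $\langle c\rangle^\gamma$ with $x_0\gamma^{-1}\in\{x_0,y_0\}$, and subgroups with the same value of $x_0\gamma^{-1}$ are conjugate in $D$. After conjugating in $D$ we therefore have $D=\langle c,c^\beta\rangle$ with $y_0\beta=x_0$. Lift $\beta$ to $T(7)$, let $\tilde Y$ be the set of right cosets of $\langle c,c^\beta\rangle$ in $T(7)$, let $x$ be the trivial coset, and put $y=x\beta^{-1}$. This gives (a) and (b).

Let $\mathcal O$ be the orbit of $(x,y)$, and put $C=\{\eta\in\langle\zeta\rangle:(x,y\eta)\in\mathcal O\}$. This is a subgroup because $\zeta$ is central. The action on fibers is doubly transitive, so (c) will follow if $C$ is transitive on each fiber.

Pass to $\tilde Y/C$, and call $v$ a predecessor of $v'$ if $(v,v')$ is in the image of $\mathcal O$. Each element now has exactly one predecessor and one successor in every fiber other than its own. Write $v\approx v'$ if $v$ and $v'$ have a common predecessor. Any two fibers are fixed pointwise by a conjugate of $c$ that is transitive on the other seven. So if $v\approx v'$, they have a common predecessor in every fiber containing neither of them. It follows that $\approx$ is transitive.

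Thus $\approx$ is an invariant equivalence relation, and each class meets each fiber exactly once. Every conjugate of $c$ fixes some fiber pointwise and hence preserves every class. These conjugates generate the transitive group $T(7)$. There is therefore only one class, and the fibers of $\tilde Y/C$ are single elements.
\end{proof}

We also need a way to choose the primes.

\begin{lemma}\label{primes}
For each $k$ there is a set $\mathcal E$ of $k$ primes greater than $11$ with the following property. Every sufficiently large integer $n'$ is a sum of primes $\ell_1<\dots<\ell_m$ outside $\mathcal E$ such that
\[
\ell_1=7,\qquad \ell_2=11,\qquad \ell_{j+1}+29\le6\ell_j\ \ (2\le j<m),\qquad \ell_m>n'/5.
\]
\end{lemma}

\begin{proof}
By Bertrand's postulate there are primes $29=s_1<s_2<\cdots$ with $2s_i<s_{i+1}<4s_i$. Choose $\mathcal E$ disjoint from them. Given $n'$, take $7$, $11$, all $s_i\le n'/5$, and either one or two primes between $n'/5$ and $n'/4$, so that the remainder $R$ is odd. Then $n'/10-18\le R<n'$.

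By Vinogradov's theorem \cite{va}, the number of ways to write $R$ as a sum of three primes is at least a constant times $R^2/\log^3R$. Only $O(R\log R)$ of these repeat a prime or use one that is at most $29$, in $\mathcal E$, or already chosen. Add three primes from any other representation. In the resulting sequence $7,11,29,\dots$, each term after $29$ is at most five times the previous one, and the inequalities follow.
\end{proof}

\section{The last relation: the proof of Theorem \ref{general}}

For $n\ge k+2$ the group $G$ is generated by images of alternating groups of degree at least five, so it is perfect. Put $t=e_n$. If $t=1$ then $G$ is trivial and we take $S^4$. Assume from now on that $t\ne1$.

Call the symbols $e_1,\dots,e_{n-1}$ \emph{labels}, call the first $k$ of them \emph{special}, and let $\Omega$ be the set of the others. In $G$, each $\Omega\cup\{e_i\}$ with $i\le k$ is a clique.

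\subsection*{A map from $\Gamma$ to $G$}
Apply Lemma \ref{primes} to $n'=n-3-\sum_{\ell\in\mathcal E}(\ell^2-2)$. Put $M=m+k$, let $\ell_{m+1},\dots,\ell_M$ be the elements of $\mathcal E$, and form $\Gamma$. Define $T_j$--sets $Y_j$ as follows:
\begin{itemize}
\item $Y_1$ is the set of nine fibers of $\tilde Y$;
\item for $2\le j\le m$, $Y_j$ is the projective line over $\FF_{\ell_j}$;
\item for $j>m$, $Y_j$ is the set of nonzero vectors in $\FF_{\ell_j}^2$.
\end{itemize}
Choose $z\in\tilde Y$ outside the fibers of $x$ and $y$, and represent the nine fibers by $x$, $y$ and the seven elements $zc_1^i$. In each $Y_j$ with $j\ge2$, identify one fixed point of $c_j$ with $y$. The resulting union has $n-1$ elements. Identify it with the set of labels in such a way that, for $i\le k$, the label $e_i$ is a fixed point of $c_{m+i}$ in $Y_{m+i}\setminus\{y\}$. Put $Z=Y_{m+1}\cup\dots\cup Y_M$.

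For $g\in T_j$, let $\bar g$ be the permutation of the labels that agrees with $g$ on $Y_j$ and is the identity elsewhere. It is even, since $T_j$ is generated by elements of odd order.

For $j\le m$ let $O_j$ be the nontrivial orbit of $\bar c_j$. Choose $z_j\in O_j$, with $z_1=z$, and let $\bar\iota_j$ be the involution $z_j\bar c_j^{\,i}\mapsto z_j\bar c_j^{\,-i}$ of $O_j$. Let $\bar\iota_*$ be an involution of $Z$ that fixes $y,e_1,\dots,e_k$ and inverts $\bar c_{m+1},\dots,\bar c_M$. As $c_M$ has at least four fixed points, we are free to choose the parity of $\bar\iota_*$. We do so to make
\[
\bar\iota=\bar\iota_1\cdots\bar\iota_m\bar\iota_*
\]
even. Define $\Phi\colon\Gamma\to G$ by sending $t,x,y$ to the generators with those names, $u$ to $\bar\iota$, and $g\in T_j$ to $\bar g$. Each relation of $\Gamma$ then holds in the alternating group of one of the cliques $\Omega\cup\{e_i\}$.

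\subsection*{Some elements of $\Gamma$}
The symbols $x$ and $y$ already name points of $\Gamma$. For any other element $v$ of $\tilde Y$, or of $Y_j$ with $j\ge2$, choose $\alpha_v$ in $T_1$, respectively $T_j$, with $y\alpha_v=v$. Let $v$ also name the point $y^{\alpha_v}$. The map $\Phi$ sends the point named by a label to the corresponding generator, so $\Phi$ is onto.

For $v,v'$ in distinct fibers of $\tilde Y$, choose $\gamma\in T_1$ with $(x,y)\gamma=(v,v')$ and put $\sigma_{v,v'}=s(x,y)^\gamma$. For labels $v$ define
\[
\sigma_z=1,\qquad \sigma_v=\sigma_{v,z}\ \ (v\in Y_1\setminus\{z\}),\qquad \sigma_v=\sigma_y^{\alpha_v}\ \ (v\notin Y_1).
\]
Each $\sigma_v$ with $v\ne z$ inverts $t$, and $\Phi(\sigma_v)=s(v,z)$. Write $\bar\iota_j$ and $\bar\iota_*$ as products of disjoint transpositions, and replace each $(v\ v')$ by $\sigma_v\sigma_{v'}\sigma_v$. This gives elements $\iota_j,\iota_*\in\Gamma$. Finally put $u_0=u$ and
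\begin{gather*}
u_j=u\,\iota_1\cdots\iota_j,\qquad \tau=u_m\iota_*,\qquad r_0=x^{F_1}(y^\beta)^{-1},\\
\rho_i'=\rho_i(\sigma_y\sigma_{e_1},\dots,\sigma_y\sigma_{e_k}).
\end{gather*}
Since $\bar\iota$ is even, $\tau$ commutes with $t$.

Suppose that in some quotient each $\{y,z,e_j\}$, $j\le k$, is a clique and $\sigma_v=s(v,z)$ for all labels $v\ne z$. Then $\sigma_y\sigma_{e_j}=(z\ y\ e_j)$ is the conjugate of $e_j=(a\ b\ e_j)$ by $(a\ z)(b\ y)$, an element independent of $j$. In such a quotient,
\begin{equation}\label{conj}
\rho_i'\ \text{ is conjugate to }\ \rho_i(e_1,\dots,e_k).
\end{equation}

\subsection*{The relator}
A \emph{demand} is a pair $(g,v)$, where $g\in\Gamma$ normalizes $\langle t\rangle$ and $v$ is a label. It is \emph{met} in a quotient if $g$ fixes the point $v$ there. We define lists of demands $D_0,\dots,D_m$.
\begin{itemize}
\item $D_0$ consists of $(F_1u_0,z_1)$.
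\item For $2\le j\le m$, the list $D_{j-1}$ contains $(F_ju_{j-1},z_j)$, the pair $(\sigma_{z_j},y)$, and the pairs $(h,y)$, where $h$ runs over the generators of the stabilizer of $y$ in $T_j$ given by Lemma \ref{rank}.
\item $D_1$ contains one further demand, $(\sigma_y\sigma_{y,z\zeta},\,z)$, where $\zeta\in T_1$.
\item $D_m$ consists of the pairs $(h,y)$, with $h$ running over fixed finite generating sets of the stabilizers of $y$ in $T_{m+1},\dots,T_M$; the pairs $(\sigma_{v'},v)$, with $v,v'\in Z$ distinct and not both special; and the pairs $(\rho_i',v)$, with $i\le k'$ and $v\in\{y,z,e_1,\dots,e_k\}$.
\end{itemize}
In $G$ we have $r_0=\tau=1$ and all demands are met. This is immediate from the definition of $\Phi$ and (\ref{conj}).

Put $P_0=\{x\}$ and $P_j=O_j\setminus\{z\}$ for $1\le j\le m$. We claim that $|D_j|\le|P_j|$ for large $n$. Indeed $|D_0|=1$, and $|D_1|\le6=|P_1|$ by Lemma \ref{rank}. For $2\le j<m$ we have $|D_j|\le(\ell_{j+1}+29)/6\le\ell_j$. Finally, $|D_m|$ is bounded in terms of $k$ and $k'$, while $|P_m|>n'/5$.

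We may therefore assign distinct labels $p_\delta\in P_j$ to the demands $\delta\in D_j$. For $\delta=(g,v)$ put
\[
g_\delta=\sigma_vg\sigma_v,\qquad r_\delta=[\sigma_{p_\delta},g_\delta].
\]
The relator is
\[
w=r_0\cdot\prod_{\delta\in D_0}r_\delta\cdot\prod_{\delta\in D_1}r_\delta\cdots\prod_{\delta\in D_m}r_\delta\cdot\tau .
\]
We first work out what the demands imply.

\begin{lemma}\label{stages}
Let $\Lambda$ be a quotient of $\Gamma$ in which $t\ne1$ and $r_0=1$.
\begin{enumerate}
\item[(a)] $T_1$ acts on the points named by $\tilde Y$ as it acts on $\tilde Y$. Points $v,v'$ from distinct fibers are adjacent, and $\sigma_{v,v'}=s(v,v')$. The groups $T_2,\dots,T_M$ fix $x$.
\item[(b)] Let $1\le j\le m$, and suppose the demands in $D_0,\dots,D_{j-1}$ are met. Then $K_j=Y_1\cup\dots\cup Y_j$ is a clique, and $u_j,T_{j+1},\dots,T_M$ fix every point of $K_j\setminus\{y\}$. Every label $v\ne z$ is adjacent to $z$, and $\sigma_v=s(v,z)$.
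\item[(c)] If all demands are met, then each $T_j$ acts on the points of $Y_j$ as it acts on their labels, and each $\Omega\cup\{e_i\}$, $i\le k$, is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $x$ and $x^{F_1}=y^\beta$ commute with $c_2,\dots,c_M$. By Lemma \ref{fold}, $T_2,\dots,T_M$ fix $x$, so $x=y^\beta$. The point $x$ is thus fixed by $c_1$ and $c_1^\beta$. The remaining assertions follow from Lemmas \ref{seven} and \ref{basic}(a), since $x$ and $y$ are adjacent.

(b) We use induction on $j$. We first show that $K_j$ is a clique, that $c_j$ acts on $O_j$ as $\bar c_j$, and that $\sigma_v=s(v,z)$ for $v\in K_j\setminus\{z\}$. For $j=1$ this is in (a).

For $j>1$ the last assertion holds by induction, and the demands $(h,y)$ in $D_{j-1}$ show that $T_j$ acts on the points of $Y_j$ as on their labels. Next, $\sigma_{z_j}$ fixes $y$ and takes $z$ to $z_j$. Since $y$ is adjacent to $z$, it is adjacent to $z_j$. By double transitivity $Y_j$ is a clique. The points of $K_{j-1}\setminus\{y\}$ are adjacent to $y$ and fixed by $T_j$, so they are adjacent to all of $Y_j$. Thus $K_j$ is a clique.

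It follows that $\iota_i$ acts on $K_j$ as $\bar\iota_i$ for $i\le j$. In particular $\iota_1,\dots,\iota_{j-1}$ fix $z_j$, so the demand $(F_ju_{j-1},z_j)$ says that
\[
z_j\cdot F_j=z_j\cdot u^{-1}.
\]
For $i>j$ the point $z_j$ commutes with $c_i$. So does $z_j\cdot u^{-1}$, because $u$ normalizes $\langle c_i\rangle$. By Lemma \ref{fold}, $T_{j+1},\dots,T_M$ fix $z_j$, and then so does $u$.

These groups commute with $c_j$, so they fix $O_j$ pointwise. The element $u$ inverts $c_j$, so it acts on $O_j$ as $\bar\iota_j$, and hence $u_j$ fixes $O_j$ pointwise. The other points of $K_j\setminus\{y\}$ are fixed by $\iota_j$. They are fixed by $u_{j-1},T_{j+1},\dots,T_M$ by induction, or by (a) and the relation $[u,x]=1$ when $j=1$.

Finally, $T_2,\dots,T_M$ fix $z$ by the case $j=1$. Applying $\alpha_v$ to the adjacent points $y,z$ gives the last assertion of (b) for $v\notin Y_1$.

(c) The element $\sigma_y\sigma_{y,z\zeta}$ takes $z$ to $z\cdot\zeta$. So the extra demand in $D_1$ says that $\zeta$ fixes $z$. Being central in $T_1$, it fixes all the points named by $\tilde Y$. This proves the first assertion for $j=1$, and for $j>1$ it follows from the demands $(h,y)$.

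As in (b), every point of $Z$ is adjacent to every point of $K_m\setminus\{y\}$, and the demand $(\sigma_{v'},v)$ makes $v$ adjacent to $v'$. This gives the second assertion.
\end{proof}

\begin{theorem}\label{split}
Let $\Lambda$ be a quotient of $\Gamma$ in which $t\ne1$. Then $w=1$ in $\Lambda$ if and only if $r_0=\tau=1$ and all demands are met.
\end{theorem}

\begin{proof}
Suppose that $r_0=1$ and that the demands in $D_0,\dots,D_{j-1}$ are met, where $0\le j\le m$. Let $\delta\in D_j$ and $p=p_\delta$. We claim that $p$ is fixed by $g_\delta$ and by every factor of $w$ that follows $r_\delta$.

For $1\le i\le m$ put $N_i=\langle\sigma_y,u_i,T_{i+1},\dots,T_M\rangle$. This group contains $\sigma_v$ for all $v\in Y_{i+1}\cup\dots\cup Y_M$, so
\[
N_1\supset N_2\supset\dots\supset N_m\ni\tau .
\]
It also contains $g_{\delta'}$ for every $\delta'\in D_i$, with the single exception of $\sigma_y\sigma_{y,z\zeta}$ when $i=1$. Hence it contains $r_{\delta'}$ for all $\delta'$ in later lists.

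If $j\ge1$, Lemmas \ref{stages}(b) and \ref{basic}(a) show that $N_j$ fixes $p$, as does $\sigma_{p'}$ for $p'\in P_j\setminus\{p\}$. If $j=0$, then $p=x$ is fixed by $u,T_2,\dots,T_M$ and by $\sigma_v$ for all $v\in Y_1\setminus\{x\}$, by Lemma \ref{stages}(a); hence it is fixed by $N_1$. For $j\le1$ the exceptional element also fixes $p$, because $p$ is adjacent to $y$, $z$ and $z\cdot\zeta$. This proves the claim.

Write $\delta=(g,v)$. By Lemma \ref{stages} we have $\sigma_p=s(p,z)$ and $z\cdot\sigma_v=v$, so $g_\delta$ fixes $z$ exactly when $\delta$ is met. Lemma \ref{basic}(c) now gives
\begin{equation}\label{equiv}
r_\delta\text{ fixes }p\iff\delta\text{ is met}\iff r_\delta=1.
\end{equation}
This proves the ``if'' direction.

Conversely, let $w=1$. All factors after $r_0$ have sign $1$, so $r_0$ commutes with $t$. By Lemma \ref{basic}(b), $r_0=1$. Now take the factors $r_\delta$ in order, and suppose that the earlier ones are trivial and their demands are met. Then $r_\delta^{-1}$ is the product of the later factors, so it fixes $p_\delta$ by the claim. By (\ref{equiv}), $\delta$ is met and $r_\delta=1$. At the end we are left with $\tau=1$.
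\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Lambda=\Gamma/\langle\!\langle w\rangle\!\rangle$. By Theorem \ref{split}, $\Phi(w)=1$. Thus $\Lambda$ maps onto $G$, and $t\ne1$ in $\Lambda$. By Theorem \ref{split} again, $r_0=\tau=1$ and all demands are met in $\Lambda$, so Lemma \ref{stages}(c) applies.

Let $\Lambda_0$ be the subgroup generated by $t$ and the labelled points. We show that $\Lambda_0=\Lambda$. It contains $A$. The even permutations $\bar\iota$ and $\bar c_j$ of the clique $\Omega$ define elements of $\Lambda_0$, and $\tau=1$ says that $u=\bar\iota^{\,-1}$.

The element $c_j$ acts on $Y_j$ as $\bar c_j$. It fixes the points of $Y_i$ for $i\ne j$, since it commutes with $y$ and $T_i$. Therefore $\eta=c_j\bar c_j^{\,-1}$ centralizes $\Lambda_0$. In particular $c_j$ and $\bar c_j$ commute, $\eta^{\ell_j}=1$, and $\eta^u=\eta$. But $u$ inverts both $c_j$ and $\bar c_j$, so $\eta^u=\eta^{-1}$. Hence $\eta=1$.

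Thus $c_j$ lies in the subgroup generated by the points of $Y_j$. This subgroup is normalized by $T_j$, so it contains $d_j$ too. This proves that $\Lambda_0=\Lambda$. It follows that $\Lambda$ is perfect, for the same reason as $G$.

Each $\rho_i'$ is a word in the 3--cycles $(z\ y\ e_j)$, so it commutes with $t$ and with the points of $\Omega\setminus\{y,z\}$. By the last demands in $D_m$ it commutes with the remaining labelled points. So $\rho_i'$ is central, and by (\ref{conj}) so is $\rho_i$. The other defining relations of $G$ hold in $\Lambda$. Hence the kernel of $\Lambda\to G$ is generated by the $\rho_i$ and is central.

Take $X$ from Theorem \ref{block}, and let $\Pi$ be the quotient of $\pi_1(X)$ by the normal closure of a lift of $w$. Then $\Pi/\langle\epsilon\rangle=\Lambda$, so $\Pi$ is perfect and the kernel of $\Pi\to G$ lies in the second center of $\Pi$. In a perfect group the second center equals the center (Gr\"un's lemma). Lemma \ref{surgery} completes the proof.
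\end{proof}

\section{Simple groups: the proof of Theorem \ref{main}}

Part (a) is immediate from (\ref{carm}) and Theorem \ref{general}. For the other parts we use a criterion for a group to have a presentation of the required form.

\begin{definition}
Let $G$ contain $\Alt(n)$, with $n>12$. We call $G$ \emph{$\nu$--local} if it has a subgroup $H$ with the following properties.
\begin{enumerate}
\item[(L1)] $H$ contains $\Alt(5)$ and commutes with $\Alt\{6,\dots,n\}$.
\item[(L2)] The groups $H^\pi$, $\pi\in\Alt(n)$, generate $G$. Every map from their union to a group that is a homomorphism on each of them extends to a homomorphism on $G$.
\item[(L3)] $H$ is generated by $\nu$ conjugates $(1\ 2\ 3)^{h_i}$ with $h_i\in H$, and $E=\langle H,\Alt(12)\rangle$ has a finite presentation with at most $\nu$ relators.
\end{enumerate}
\end{definition}

\begin{lemma}\label{local}
A $\nu$--local group has a presentation as in Theorem \ref{general}, with $k=3\nu+10$, $k'=4\nu+10$, and $k+n-12$ generators.
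\end{lemma}

\begin{proof}
Put $x_v=(6\ 7\ v)$ for $v\ne6,7$. The ten elements $x_v$ with $v\le12$ and the $3\nu$ elements $x_v^{h_i}$ with $v\le3$ generate $E$. By Tietze transformations, $E$ has a presentation on these $k$ generators with at most $k+\nu=k'$ relators. Take them as the special generators and the $\rho_i$, and take the $x_v$ with $v>12$ as the other generators. Let $\hat G$ be the group so presented. By (L1) there is a natural map $\hat G\to G$. There are also homomorphisms $\phi\colon E\to\hat G$ and, by (\ref{carm}), $\psi\colon\Alt(n)\to\hat G$, which agree on $\Alt(12)$.

For each $i$, the elements $x_1^{h_i},x_2^{h_i},x_3^{h_i},x_8,\dots,x_n$ satisfy the relations (\ref{carm}) in $\hat G$. In the resulting alternating group, $\phi((1\ 2\ 3)^{h_i})$ is a 3--cycle on the first three of them, so it commutes with $x_8,\dots,x_n$. Therefore $\phi(H)$ commutes with $\psi(B)$, where $B=\Alt\{6,\dots,n\}$.

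Define $\theta(h^\pi)=\phi(h)^{\psi(\pi)}$ for $h\in H$. To see that $\theta$ is well defined, suppose that $h^\pi=h'\in H$. Any injection of $\{1,\dots,5\}$ into $\{1,\dots,n\}$ can be moved into $\{1,\dots,10\}$ by $B$, so $\pi=b\pi'b'$ with $b,b'\in B$ and $\pi'\in\Alt(12)$. Then $h^{\pi'}=h'$ in $E$, and hence $\phi(h)^{\psi(\pi)}=\phi(h')$.

By (L2), $\theta$ extends to a homomorphism $G\to\hat G$, which is a section of the natural map. Its image contains $\phi(H)$ and all $\psi(\Alt(5)^\pi)$, and these generate $\hat G$. So $\theta$ is an isomorphism.
\end{proof}

It remains to show that the groups in question are $\nu$--local for a $\nu$ that does not depend on $n$ or on the field.

\begin{itemize}
\item \textbf{Groups of Lie type.} In large rank these are classical. Let $G$ be the simply connected version, which has the same universal central extension as the simple group. Its twisted root system is $A_{n-1}$, $B_n$, $C_n$, $BC_n$ or $D_n$, in standard coordinates $\varepsilon_1,\dots,\varepsilon_n$. The root groups of the roots $\varepsilon_i-\varepsilon_j$ generate a copy of $\SL_n$ over a finite field. This contains $\Alt(n)$, which permutes the root groups by permuting coordinates.

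Let $H$ be generated by the root groups whose roots involve only the first five coordinates. Then $E$ is the corresponding group for twelve coordinates, and (L1) follows from the commutator formula.

By the Curtis--Tits theorem \cite[Theorem 2.9.3]{gls}, $G$ is the universal completion of the amalgam of its rank one and rank two subgroups for the simple roots. Two roots involve at most four coordinates. So a map $\theta$ as in (L2) determines a homomorphism on $G$ that agrees with $\theta$ on these subgroups. Both maps respect conjugation of a root element by a representative of a simple reflection, since this again involves at most four coordinates. They therefore agree on all root groups, and so on every $H^\pi$. This proves (L2).

The groups $H$ and $E$ are quasisimple and classical, with centers of order at most $12$. The natural module of $H$ has dimension between $5$ and $12$. By Guralnick and Saxl \cite[Theorem 4.2]{gs}, a simple classical group of dimension $d\ge5$ is generated by $d+1$ conjugates of any element of prime order. Hence $H$ is generated by $13$ conjugates of $(1\ 2\ 3)$. By \cite[Theorem A]{gkkl}, every finite simple classical group has a presentation with $2$ generators and at most $80$ relators. So $E$ has a presentation with a bounded number of relators, which gives (L3).

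\item \textbf{The groups $\SL_n(\ZZ)$.} Take $H=\SL_5(\ZZ)$, so that $E=\SL_{12}(\ZZ)$. The group $\SL_n(\ZZ)$ is presented on the elementary matrices $x_{ij}$ by the Steinberg relations and $(x_{12}x_{21}^{-1}x_{12})^4=1$ \cite[Corollary 10.3]{mi}. Each relation involves at most four indices, which gives (L2).

Killing $(1\ 2\ 3)$ in $H$ makes all the $x_{ij}$ equal, and hence trivial. So finitely many conjugates of $(1\ 2\ 3)$ generate $H$. As $H$ and $E$ do not depend on $n$, (L3) holds with a fixed $\nu$.

\item \textbf{Thompson's group.} Let $n=2^\mu>12$. Let $\Alt(n)$ permute the cones of the Cantor set given by the binary words of length $\mu$, and let $H$ consist of the elements supported in the first five cones. Then $E$ consists of those supported in the first twelve. Both are isomorphic to $V$, so they are simple and finitely presented, and the configuration does not depend on $\mu$. This gives (L1) and (L3).

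For incomparable words $\alpha,\alpha'$, let $(\alpha\ \alpha')$ be the element that swaps these two prefixes. By Bleak and Quick \cite[Theorem 1.1]{bq}, the swaps generate $V$ subject to three families of relations:
\[
(\alpha\ \alpha')^2=1,\qquad (\alpha\ \alpha')=(\alpha0\ \,\alpha'0)(\alpha1\ \,\alpha'1),\qquad (\alpha\ \alpha')^g=(\alpha g\ \ \alpha'g),
\]
where $g$ is any swap whose prefix substitution is defined on $\alpha$ and $\alpha'$. Any two swaps of words of length at least $\mu$ lie in a common $H^\pi$. Given $\theta$ as in (L2), put
\[
\Theta(\alpha\ \alpha')=\prod_{|\omega|=j}\theta(\alpha\omega\ \ \alpha'\omega),\qquad j\ge\mu .
\]
The factors commute and have square $1$, and the product is independent of $j$. This gives the first two families of relations. For the third, expand $\Theta(g)$ with $j=\mu$ and $\Theta(\alpha\ \alpha')$ with $j$ much larger, and conjugate one factor at a time. Each step takes place in some $H^\pi$ and yields another swap of long words, so the result is the same as in $V$. Thus $\Theta$ defines a homomorphism. It extends $\theta$ because each $H^\pi$ is generated by swaps of long words. This proves (L2).
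\end{itemize}

Lemma \ref{local} and Theorem \ref{general} now give parts (b), (c) and (d) of Theorem \ref{main}; in (d) we choose $\mu$ large. \qed

\section{Remarks and questions}

We have not estimated $n_0$. The method needs a large alternating subgroup, so it says nothing about groups of small rank. Is the universal central extension of every nonabelian finite simple group the group of a smooth homology 4--sphere?

The construction does not produce balanced presentations, because the blocks of Theorem \ref{block} supply their commutation relations at no cost in Euler characteristic. It therefore does not prove Wilson's conjecture in any new case. Hillman \cite{book} asks whether every finite group that is the group of a homology 4--sphere has a balanced presentation. By Theorem \ref{main}, a positive answer would give balanced presentations for the covers of all finite simple groups of large rank.

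One further surgery kills the center of the double cover of $\Alt(n)$. On the other hand $H_2(\Alt(n))\ne0$, so a 4--manifold with group $\Alt(n)$ has positive second Betti number. For large $n$, the least Euler characteristic of a 4--manifold with fundamental group $\Alt(n)$ is thus $3$ or $4$. We do not know which.

\end{document}
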